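\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{S\'ark\"ozy's problem for the Liouville and M\"obius functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'ark\"ozy conjectured that no completely multiplicative $f:\N\to\{-1,1\}$ satisfies $\sum_{n\le x}f(n)e(\alpha n)\ll\sqrt x$ uniformly in $\alpha$. We prove this for the Liouville function, in a stronger form. For $f=\lambda$, and also for $f=\mu$, there is a fixed $\alpha\in\R$ such that
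\[
 \sum_{n\le x}f(n)e(\alpha n)
 =\Omega\left(\sqrt x\,\exp\Big(\frac{\log\log\log x}{100\log\log\log\log x}\Big)\right).
\]
The result is unconditional. The linear independence hypothesis for zeros, usually assumed in such problems, is replaced by an $L^1$ estimate for Kloosterman sums.

We deduce the conjecture for every $f$ such that $\sum_pf(p)\chi(p)p^{-1-it}$ diverges for some Dirichlet character $\chi$ and some $t\in\R$.
\end{abstract}

\maketitle

\section{Introduction}

Put $e(u):=e^{2\pi iu}$ and, for an arithmetic function $f$,
\[
 S_f(x,\alpha):=\sum_{n\le x}f(n)e(\alpha n),\qquad
 \M_f(x):=\max_{\alpha\in\R}|S_f(x,\alpha)|.
\]
If $f$ takes the values $\pm1$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \int_0^1|S_f(x,\alpha)|\,d\alpha\le\lfloor x\rfloor^{1/2}\le\M_f(x).
\end{equation}
For the Rudin--Shapiro sequence \cite{Rudin} all three quantities have the same order of magnitude at every scale. One would like to know what happens to the two inequalities when $f$ is multiplicative.

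The first has been studied intensively. For the Liouville function $\lambda$, Pandey and Radziwi\l\l{} \cite{PR} bounded the integral below by $x^{1/4-o(1)}$, and this was improved in \cite{LSW,KLSW}. Bazin and Klurman \cite{BK} described the completely multiplicative functions for which the integral is small at all scales. Our subject is the second inequality, and the following conjecture, which Bazin and Klurman record as the $L^\infty$ counterpart of the problem they leave open.

\begin{conjecture}[S\'ark\"ozy, see {\cite[\S1.1]{BK}}]\label{conj}
Every completely multiplicative $f:\N\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:sarkozy}
 \limsup_{x\to\infty}\frac{\M_f(x)}{\sqrt x}=\infty.
\end{equation}
\end{conjecture}

For random multiplicative functions, Hardy \cite{Hardy} showed that $\M_f(x)\gg\sqrt{x\log x}$ with high probability. However, multiplicativity by itself does not force \eqref{eq:sarkozy}. The normalized Ramanujan function is multiplicative and has positive mean square, and Jutila \cite{Jutila} proved that it satisfies $\M_f(x)\ll\sqrt x$.

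The basic test cases are $\lambda$ and the M\"obius function $\mu$. At $\alpha=0$ one meets the old question of whether the conjectures of P\'olya and Mertens fail by an unbounded factor. Ingham \cite{Ingham} showed that they do if the positive ordinates of the zeros of $\zeta$ are linearly independent over the rationals. Without such a hypothesis, only oscillations of size $C\sqrt x$ with particular constants $C$ are known; see for instance \cite{Haselgrove,OtR}, and \cite{Petrushov} for other rational frequencies. Kaczorowski \cite{Kaczorowski} gained an unbounded factor for sums of $\mu(n)$ with nonlinear weights involving $\cos(x/n)$. To our knowledge, \eqref{eq:sarkozy} was not known for $\lambda$ or $\mu$, even under the Riemann hypothesis for all Dirichlet $L$-functions (GRH).

\subsection{Main results}

Write $\log_j$ for the $j$-fold iterated logarithm, and set
\[
 \LL(x):=\exp\Big(\frac{\log_3x}{\log_4x}\Big)\quad\text{when }\log_3x\ge e,
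 \qquad \LL(x):=e^e\quad\text{for smaller }x\ge1.
\]
We prove \eqref{eq:sarkozy} for $\lambda$ and $\mu$ with an explicit rate, and with a frequency that does not depend on $x$.

\begin{theorem}\label{thm:main}
Let $f=\lambda$ or $f=\mu$. There is $\alpha\in\R$ such that
\begin{equation}\label{eq:main}
 \limsup_{x\to\infty}\frac{|S_f(x,\alpha)|}{\sqrt x\,\LL(x)^{1/100}}=\infty.
\end{equation}
More precisely, if GRH is false then \eqref{eq:main} holds for some rational $\alpha$, and if GRH is true then it holds for all $\alpha$ in a dense $G_\delta$ subset of $\R$.
\end{theorem}

Thus the Mertens bound $O(\sqrt x)$ is false for some additive twist of $\mu$, whatever the implied constant. The factor $\LL(x)^{1/100}$ grows faster than every power of $\log_3x$. In particular it exceeds the maximal order $(\log_3x)^{5/4}$ conjectured by Gonek for $\alpha=0$ (see \cite{Ng}). We have not optimized the exponent $1/100$.

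Our second theorem treats every function whose values at the primes have a bias, however weak.

\begin{theorem}\label{thm:biased}
Let $f:\N\to[-1,1]$ be completely multiplicative. Suppose that the series
\begin{equation}\label{eq:primeseries}
 \sum_p\frac{f(p)\chi(p)}{p^{1+it}}
\end{equation}
diverges for some Dirichlet character $\chi$ and some $t\in\R$. Then
\[
 \limsup_{x\to\infty}\frac{\M_f(x)}{\sqrt x\,\LL(x)^{1/200}}=\infty.
\]
\end{theorem}

Taking $t=0$ and using the orthogonality of characters, we obtain the following.

\begin{corollary}
If $f$ is a counterexample to Conjecture~\ref{conj}, then $\sum_{p\equiv a\,(m)}f(p)/p$ converges for all coprime $a,m$. In particular, the conjecture holds for $f$ unless the primes with $f(p)=-1$ have relative Dirichlet density $1/2$ in every reduced residue class.
\end{corollary}

We do not settle Conjecture~\ref{conj} in full. It remains open for functions for which all the series \eqref{eq:primeseries} converge. Our method relies on a functional equation, which is not available in that generality.

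\subsection{Notations}

We write $s=\sigma+it$ and $\jt:=|t|+2$. A starred sum runs over primitive characters, the constant function $1$ being the primitive character modulo $1$. The Gauss sum of $\chi$ modulo $m$ is $\tau(\chi):=\sum_{a\bmod m}\chi(a)e(a/m)$. A bar over a residue denotes its inverse to the relevant modulus. The letter $C$ denotes an absolute constant and $\eps$ an arbitrarily small positive number. Both may change from line to line, and implied constants may depend on $\eps$.

The function $\log\LL(x)$ is a nondecreasing $1$-Lipschitz function of $\log_2x$. Hence
\begin{equation}\label{eq:slow}
 \LL(x)\le\LL(x^v)\le v\LL(x)\qquad(x,v\ge1).
\end{equation}

\subsection{Outline of the proofs}

Theorem~\ref{thm:main} is easy if GRH fails, so assume that it holds. Take $f=\mu$, and ignore parity and imprimitive characters for the moment. We test $\mu$ against
\[
 e\Big(\frac{\overline n}q\Big)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\chi)\chi(n).
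\]
After smoothing, $x^{-1/2}\sum_{n\le x}\mu(n)e(\overline n/q)$ is close, for large $x$, to a sum $P(\log x)$ over the zeros of the $L$-functions modulo $q$. We know almost nothing about the individual terms of $P$. Nevertheless, we can evaluate $P$ at the negative point $-\log q$. There the factors $\tau(\chi)$ cancel the root numbers of the functions $1/L(s,\chi)$, so that the characters reinforce one another, and $|P(-\log q)|\gg\sqrt q$ (Section~\ref{sec:left}). A value of this size must occur again at some large $x$. This follows from an extrapolation inequality (Section~\ref{sec:extrapolation}) which tolerates multiple zeros, close zeros and arbitrary linear relations between zeros.

Now expand $e(\overline n/q)$ in additive characters. By Parseval's identity the coefficients have $\ell^1$ norm at most $\sqrt q$, which would only return the trivial bound $\M_\mu(x)\gg\sqrt x$. But the coefficients are Kloosterman sums, whose absolute values fluctuate. Their $\ell^1$ norm is therefore smaller than $\sqrt q$ by a constant factor for each prime dividing $q$ (Section~\ref{sec:kloosterman}). Taking $q$ with many prime factors gives the gain. To confine $\alpha$ to a prescribed interval, as Baire's theorem requires, we also work with translates of the test function.

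Using Dirichlet's approximation theorem to reproduce a known value of a sum over zeros goes back to Littlewood \cite{Littlewood}. Evaluating such a sum for $\mu$ at points $x<1$ through the functional equation is an idea of Jurkat \cite{Jurkat}. The weight $\cos(x/n)$ of \cite{Kaczorowski} is an Archimedean relative of $e(\overline n/q)$. The new ingredient is the comparison of the resulting value with an $L^1$ norm, in the $q$-aspect.

Theorem~\ref{thm:biased} is proved in Section~\ref{sec:biased}. A positivity argument shows that a biased function with small exponential sums is so close to a real twist of $\lambda$ that Theorem~\ref{thm:main} applies.

\section{An extrapolation inequality}\label{sec:extrapolation}

By an \emph{exponential polynomial of order at most $n$} we mean a function $P(u)=\sum_jp_j(u)e^{i\gamma_ju}$, where the $\gamma_j$ are real and the $p_j$ are complex polynomials with $\sum_j(1+\deg p_j)\le n$. The next lemma is in the spirit of Tur\'an's power sum method. What matters for us is that its constant does not depend on $n$.

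\begin{lemma}\label{lem:extrapolation}
If $P$ is an exponential polynomial of order at most $n$, then
\[
 |P(0)|\le16\max\{|P(j)|:\ j\in\N,\ 1\le j\le\exp(Cn^3)\}.
\]
\end{lemma}

\begin{proof}
List the frequencies as $\gamma_1,\dots,\gamma_n$, repeating each $1+\deg p_j$ times and padding with zeros. Put $K=2^n$ and $\delta=(24n2^{n^2+n})^{-1}$. By Dirichlet's theorem there is an integer $1\le m\le(C/\delta)^n$ such that the numbers $z_i:=\exp(\sqrt{-1}\,m\gamma_i)$ all satisfy $|z_i-1|\le\delta$. Set
\[
 a_j:=P(mj),\qquad M:=\max_{0\le j\le K}|a_j|,\qquad M':=\max_{1\le j\le K}|a_j|.
\]

Let $E$ be the shift $a_j\mapsto a_{j+1}$ and let $\Delta=E-1$. The operator $\prod_i(E-z_i)$ annihilates $(a_j)$. By telescoping, the absolute values of the coefficients of the polynomial $(E-1)^n-\prod_i(E-z_i)$ sum to at most $n2^{n-1}\delta$. Therefore
\[
 |\Delta^na_j|\le n2^{n-1}\delta M\qquad(0\le j\le K-n).
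\]
Consider the polynomial $b(u):=\sum_{0\le i<n}\binom ui\Delta^ia_0$, which has degree less than $n$ and satisfies $b(0)=a_0$. For $0\le j\le K$, Newton's formula gives
\begin{equation}\label{eq:newton}
 |a_j-b(j)|=\Big|\sum_{0\le i\le j-n}\binom{j-1-i}{n-1}\Delta^na_i\Big|
 \le\binom jn n2^{n-1}\delta M\le\frac M{48}.
\end{equation}

We now interpolate $b$ at the nodes $2,4,\dots,2^n$. This gives
\[
 b(0)=\sum_{i=1}^n\ell_i\,b(2^i),\qquad
 \ell_i:=\prod_{\substack{1\le j\le n\\ j\ne i}}\frac1{1-2^{i-j}},
\]
where
\[
 \sum_{i=1}^n|\ell_i|\le\prod_{j\ge1}\frac1{1-2^{-j}}\cdot\sum_{i\ge1}\prod_{1\le j<i}\frac1{2^j-1}\le4\cdot3.
\]
Together with \eqref{eq:newton}, we get $|a_0|\le12M'+M/4$. As $M=\max(|a_0|,M')$, it follows that $|a_0|\le16M'$. Finally, $mK\le\exp(Cn^3)$.
\end{proof}

\section{A test function with small $L^1$ norm}\label{sec:kloosterman}

In Sections~\ref{sec:kloosterman}--\ref{sec:completion}, $z$ is a large parameter,
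\[
 q:=\prod_{z<p\le2z}p,
\]
and $k$ is the number of prime factors of $q$. By the prime number theorem,
\begin{equation}\label{eq:k}
 k\sim\frac{\log q}{\log\log q},\qquad\sum_{p\mid q}\frac1p=o(1)\qquad(z\to\infty).
\end{equation}
In particular $C^k\ll q^\eps$ and $\varphi(q)\sim q$.

For $m\mid q$, the primitive characters modulo $m$ are the products $\chi=\prod_{p\mid m}\chi_p$ of nonprincipal characters $\chi_p$ modulo $p$, and
\begin{equation}\label{eq:gauss}
 \tau(\chi)=\prod_{p\mid m}\chi_p(m/p)\tau(\chi_p).
\end{equation}
Our test function is
\begin{equation}\label{eq:kappa}
 \kappa(n):=\frac1{\varphi(q)}\sumstar_{\chi\bmod q}\tau(\chi)\chi(n).
\end{equation}
Let $b_p$ be the inverse of $q/p$ modulo $p$. By \eqref{eq:gauss} and orthogonality, $\kappa=\prod_{p\mid q}\kappa_p$, where
\[
 \kappa_p(n)=e\Big(\frac{b_p\overline n}p\Big)+\frac1{p-1}\quad(p\nmid n),
 \qquad\kappa_p(n)=0\quad(p\mid n).
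\]

\begin{proposition}\label{prop:wiener}
Write $\kappa(n)=\sum_{a\bmod q}\widehat\kappa(a)e(an/q)$. For large $z$,
\[
 \sum_{a\bmod q}|\widehat\kappa(a)|\le(0.95)^k\sqrt q.
\]
\end{proposition}

\begin{proof}
Let $\Kl(b):=\sum_{y=1}^{p-1}e((by+\overline y)/p)$. We use Weil's bound $|\Kl(b)|\le2\sqrt p$ and Kloosterman's moment formulas \cite[\S\S4.3--4.4]{Iwaniec}
\[
 \sum_{b=1}^{p-1}|\Kl(b)|^2=p^2+O(p),\qquad
 \sum_{b=1}^{p-1}|\Kl(b)|^4=2p^3+O(p^2).
\]
Put $\xi=|\Kl(b)|/\sqrt p$, and let $\mathbb E$ denote the average over $1\le b<p$. Since $0\le\xi\le2$, we have $(\xi^2-1)^2\le9(\xi-1)^2$. Averaging gives $1\le18(1-\mathbb E\xi)+O(1/p)$, that is,
\[
 \mathbb E\xi\le\frac{17}{18}+O\Big(\frac1p\Big).
\]

The coefficient of $e(an/p)$ in $\kappa_p(n)$ is zero if $p\mid a$, and otherwise equals
\[
 \frac1p\Big(\Kl(-ab_p)-\frac1{p-1}\Big).
\]
The absolute values of these coefficients sum to at most $\sqrt p\,\mathbb E\xi+1/p$, which is less than $0.95\sqrt p$ for large $p$. Multiplying the expansions over $p\mid q$ proves the claim.
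\end{proof}

\section{An asymptotic formula to the left of the critical line}\label{sec:left}

In this section we assume GRH, and $f$ is $\lambda$ or $\mu$. For $h\in\Z$ we study
\[
 D_h(s):=\sum_{n\ge1}\frac{f(n)\big(\kappa(h+n)+\kappa(h-n)\big)}{n^s}
\]
in the strip $\mathcal S:=\{3/8\le\sigma\le5/8\}$. All estimates are uniform in $h$.

\subsection{Analytic preliminaries}

\begin{lemma}\label{lem:GRH}
Let $\psi$ be a Dirichlet character of modulus at most $q$.
\begin{enumerate}
\item[(a)] For $\sigma\in\{5/8,3/4\}$ we have $L(s,\psi)^{\pm1}\ll(q\jt)^\eps$.
\item[(b)] For $x\ge1$ we have $\sum_{n\le x}\mu(n)\psi(n)\ll x^{1/2}(qx)^\eps$. If $\psi$ is nonprincipal, the same bound holds for $\sum_{n\le x}\psi(n)$.
\item[(c)] Let $\psi$ be primitive. Then $L(s,\psi)$ has $O(\log(q\jt))$ nontrivial zeros $\rho=\frac12+i\gamma$ with $|\gamma-t|\le1$, counted with multiplicity. If $U\ge2$ and $s\in\mathcal S$ has distance at least $1/U$ from every nontrivial zero, then $|L(s,\psi)|^{-1}\le U^{C\log(q\jt)}$.
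\end{enumerate}
\end{lemma}

\begin{proof}
Under GRH, the bound in (a) holds for $\sigma\ge1/2+\eps$, away from the possible pole at $s=1$ \cite[Theorem~5.19]{IK}. Part (b) follows from this by Perron's formula. The count of zeros in (c), and the formula
\[
 \frac{L'}L(s,\psi)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log(q\jt))\qquad(3/8\le\sigma\le3/4),
\]
are classical \cite[Proposition~5.7]{IK}. If $t$ is not an ordinate, we integrate from $3/4+it$ to $s$ and use (a) to obtain
\[
 \log|L(s,\psi)|=\sum_{|\gamma-t|\le1}\log|s-\rho|+O(\log(q\jt)).
\]
This gives the last assertion, the remaining values of $t$ following by continuity.
\end{proof}

\subsection{Expansion in characters}

Put $F(s,\chi):=\sum_nf(n)\chi(n)n^{-s}$, and let $F_p(s,\chi)$ be its Euler factor at $p$. Thus
\[
 F(s,\chi)=\frac{N(s,\chi)}{L(s,\chi)},\qquad
 N(s,\chi):=\begin{cases}L(2s,\chi^2),&f=\lambda,\\1,&f=\mu.\end{cases}
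\]
Fix $h$. For $p\mid q$ we expand
\[
 \kappa_p(h+n)=A_p\1_{p\mid n}+B_p\1_{p\nmid n}+\sumstar_{\psi\bmod p}c(\psi)\psi(n).
\]
Since $|\kappa_p|\le2$, we have $|A_p|,|B_p|\le2$, and Parseval's identity gives $\sum_\psi|c(\psi)|^2\le4$. For primitive $\chi=\prod_{p\mid m}\chi_p$ set $c(\chi):=\prod_{p\mid m}c(\chi_p)$. Then, by Cauchy's inequality,
\begin{equation}\label{eq:cbounds}
 |c(\chi)|\le2^k,\qquad\sumstar_{\chi\bmod m}|c(\chi)|\le2^k\sqrt m.
\end{equation}
Multiplying the local expansions and summing over $n$, we find that
\begin{equation}\label{eq:expansion}
 D_h(s)=\sum_{m\mid q}\ \sumstar_{\chi\bmod m}(1+\chi(-1))c(\chi)F(s,\chi)
 \prod_{p\mid q/m}\Big(A_p+\frac{B_p-A_p}{F_p(s,\chi)}\Big).
\end{equation}
Here $1/F_p(s,\chi)$ is either $1+\chi(p)p^{-s}$ or $(1-\chi(p)p^{-s})^{-1}$. So for $\sigma>0$ the last product equals
\begin{equation}\label{eq:beta}
 \sum_{(\ell,m)=1}\frac{\beta_m(\ell)\chi(\ell)}{\ell^s},
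 \qquad\text{where}\quad\sum_\ell\frac{|\beta_m(\ell)|}{\ell^{3/8}}\le C^k
\end{equation}
and the coefficients $\beta_m(\ell)$ do not depend on $\chi$.

Let $\mathcal Z$ be the multiset consisting of the point $1/2$ and the nontrivial zeros of all $L(s,\chi)$ with $\chi$ primitive of conductor dividing $q$. There are $\varphi(q)$ such characters, so
\begin{equation}\label{eq:count}
 \#\{\tfrac12+i\gamma\in\mathcal Z:\ |\gamma|\le T\}\ll qT\log(qT)\qquad(T\ge1).
\end{equation}

\begin{lemma}\label{lem:bounds}
The function $D_h$ is meromorphic on $\mathcal S$. Its poles there belong to $\mathcal Z$, and their orders do not exceed their multiplicities in $\mathcal Z$. Moreover,
\begin{equation}\label{eq:right}
 D_h(s)\ll q^{1/2+\eps}\jt\qquad(\sigma=5/8).
\end{equation}
If $U\ge2$ and $s\in\mathcal S$ has distance at least $1/U$ from $\mathcal Z$, then
\begin{equation}\label{eq:near}
 |D_h(s)|\le U^{C\log(q\jt)}.
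\end{equation}
\end{lemma}

\begin{proof}
The function $N(s,\chi)$ is holomorphic on $\mathcal S$ except possibly for a simple pole at $1/2$. It is $O(1)$ for $\sigma=5/8$. By partial summation it is $O(q\jt U)$ when $s\in\mathcal S$ and $|s-1/2|\ge1/U$. All the assertions now follow from \eqref{eq:cbounds}--\eqref{eq:beta} and parts (a) and (c) of Lemma~\ref{lem:GRH}.
\end{proof}

\subsection{The functional equation}

For even primitive $\chi$ modulo $m$ we have
\begin{equation}\label{eq:FE}
 L(s,\chi)=\tau(\chi)m^{-s}X(s)L(1-s,\overline\chi),\qquad
 X(s):=\pi^{s-1/2}\frac{\Gamma((1-s)/2)}{\Gamma(s/2)}.
\end{equation}
On $\mathcal S$, the function $X$ is holomorphic, nonzero and $O(\jt)$.

\begin{proposition}\label{prop:left}
For $\sigma=3/8$ and every $h\in\Z$,
\[
 X(s)q^{-s}D_h(s)=\1_{h=0}\prod_{p\mid q}\frac{p-2}{p-1}+O\big((1+|h|)\jt^2q^{-1/25}\big).
\]
\end{proposition}

\begin{proof}
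Only even characters contribute to \eqref{eq:expansion}. Inserting \eqref{eq:beta} and \eqref{eq:FE}, we get
\begin{equation}\label{eq:dual}
 X(s)q^{-s}D_h(s)=\sum_{m\mid q}\Big(\frac mq\Big)^s\sum_{(\ell,m)=1}\frac{\beta_m(\ell)}{\ell^s}
 \big(\Sigma_m(\ell)+\Sigma_m(-\ell)\big),
\end{equation}
where, for $(b,m)=1$,
\[
 \Sigma_m(b):=\sumstar_{\chi\bmod m}\frac{c(\chi)\chi(b)}{\tau(\chi)}\,\frac{N(s,\chi)}{L(1-s,\overline\chi)}.
\]

Let $Y:=q^{1/3}$. Below, $n$ runs over $1\le n\le Y$. The variable $d$ runs over $1\le d\le Y$ if $f=\lambda$, and $d=1$ if $f=\mu$. In both cases
\begin{equation}\label{eq:mass}
 \sum_{n,d}|n^{s-1}d^{-2s}|\ll Y^{5/8}.
\end{equation}
Note that $\re(1-s)=5/8$ and $\re2s=3/4$. If $\chi^2$ is nonprincipal, then Lemma~\ref{lem:GRH}(a),(b) and partial summation give
\[
 \frac{N(s,\chi)}{L(1-s,\overline\chi)}
 =\sum_{n,d}\frac{\mu(n)\overline\chi(n)\chi(d^2)}{n^{1-s}d^{2s}}+O\big(q^\eps\jt^2Y^{-1/8}\big).
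\]
Since $m$ is odd and squarefree, exactly one primitive $\chi$ modulo $m$ has $\chi^2$ principal. For this character the same formula holds with error $O(q^\eps\jt Y^{5/8})$, by Lemma~\ref{lem:GRH}(a) and \eqref{eq:mass}. Using \eqref{eq:cbounds} and $|\tau(\chi)|=\sqrt m$, we obtain
\begin{equation}\label{eq:Sigma}
 \Sigma_m(b)=\sum_{\substack{n,d\\(nd,m)=1}}\frac{\mu(n)\,T_m(bd^2\overline n)}{n^{1-s}d^{2s}}
 +O\Big(q^\eps\jt^2\big(Y^{-1/8}+Y^{5/8}m^{-1/2}\big)\Big),
\end{equation}
where
\[
 T_m(b):=\sumstar_{\chi\bmod m}\frac{c(\chi)\chi(b)}{\tau(\chi)}.
\]

Suppose first that $h=0$. Then $A_p=B_p=0$ for all $p$, so only $m=q$ and $\ell=1$ occur in \eqref{eq:dual}, with $\beta_q(1)=1$. By \eqref{eq:kappa} we have $c(\chi)=\tau(\chi)/\varphi(q)$. The Gauss sums cancel, leaving
\[
 T_q(b)=\frac1{\varphi(q)}\prod_{p\mid q}\big((p-1)\1_{b\equiv1\,(p)}-1\big).
\]
If $n\ne\pm d^2$, this shows that $|T_q(\pm d^2\overline n)|\le|n\mp d^2|/\varphi(q)\ll Y^2/q$. By \eqref{eq:mass}, such terms contribute $O(Y^{21/8}/q)=O(q^{-1/8})$. If $n=\pm d^2$ and $\mu(n)\ne0$, then the sign is $+$ and $n=d=1$. This term is $T_q(1)$, the stated main term. The error in \eqref{eq:Sigma} is $O(q^{-1/24+\eps}\jt^2)$, so the case $h=0$ is proved.

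Now let $h\ne0$. By \eqref{eq:gauss},
\[
 T_m(b)=\prod_{p\mid m}T_p\big(b\,\overline{(m/p)}\big).
\]
Writing $1/\tau(\psi)=p^{-1}\sum_y\overline\psi(y)e(-y/p)$, and adding and subtracting the principal character, we find that for $p\nmid b$,
\[
 pT_p(b)=B_p+\sum_{y\not\equiv0}\kappa_p(h+y)e\Big(-\frac{b\overline y}p\Big)
 =\sum_{y\not\equiv0,-h}e\Big(\frac{b_p\overline{(h+y)}-b\overline y}p\Big)+O(1).
\]
If $p\nmid h$, substitute $v=1+h\overline y$, which runs over the residues other than $0$ and $1$. The numerator in the last exponential becomes
\[
 \overline h(b_p+b)-\overline h(bv+b_p\overline v).
\]
Weil's bound therefore gives $T_p(b)\ll p^{-1/2}$. If $p\mid h$, we use the trivial bound $T_p(b)\ll1$. Altogether $|T_m(b)|\le C^k|h|^{1/2}m^{-1/2}$. By \eqref{eq:beta} and \eqref{eq:dual}--\eqref{eq:Sigma},
\begin{align*}
 X(s)q^{-s}D_h(s)
 &\ll q^\eps|h|\jt^2\sum_{m\mid q}\Big(\frac mq\Big)^{3/8}\big(Y^{-1/8}+Y^{5/8}m^{-1/2}\big)\\
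 &\ll q^\eps|h|\jt^2\big(q^{-1/24}+q^{-1/6}\big).\qedhere
\end{align*}
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

Put $B(x):=\LL(x)^{1/100}$. We first show that no interval of frequencies admits a uniform bound.

\begin{proposition}\label{prop:local}
Assume GRH and let $f=\lambda$ or $f=\mu$. For every nonempty open interval $I\subset(0,1)$,
\[
 \sup_{\alpha\in I}\ \sup_{x\ge1}\frac{|S_f(x,\alpha)|}{\sqrt x\,B(x)}=\infty.
\]
\end{proposition}

\begin{proof}
Suppose that the supremum is a finite number $A$. Choose a smooth $1$-periodic function $w$, not identically zero, with $0\le w\le1$ and with support in $I+\Z$. Write $w(\alpha)=\sum_hw_he(h\alpha)$. Then
\[
 w_0>0,\qquad\sum_h(1+|h|)|w_h|<\infty.
\]
Implied constants may now depend on $A$ and $w$, but not on $q$. Define
\[
 r(n):=\sum_hw_h\big(\kappa(h+n)+\kappa(h-n)\big)
 =2\sum_{a\bmod q}\widehat\kappa(a)w(a/q)\cos(2\pi an/q).
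\]
Since $f$ is real, Proposition~\ref{prop:wiener} gives, for all $x\ge1$,
\begin{equation}\label{eq:R}
 R(x):=\sum_{n\le x}f(n)r(n)=2\sum_{a\bmod q}\widehat\kappa(a)w(a/q)\re S_f(x,a/q)
 \ll(0.95)^k\sqrt{qx}\,B(x).
\end{equation}
The Dirichlet series of $f(n)r(n)$ is $D(s):=\sum_hw_hD_h(s)$. As $D_h$ depends only on $h$ modulo $q$, this is a finite linear combination of the $D_h$. It satisfies the conclusions of Lemma~\ref{lem:bounds}, up to a constant factor.

We use the weight
\[
 W(s):=X(s)\exp\big(-\cos(s-\tfrac12)\big).
\]
It is holomorphic on $\mathcal S$. Since $\re\cos(s-\frac12)=\cos(\sigma-\frac12)\cosh t$, it satisfies
\begin{equation}\label{eq:W}
 W(s)\ll\jt\exp(-\tfrac12\cosh t)\qquad(s\in\mathcal S).
\end{equation}
Set $U:=\exp(q^4)$ and, for $u\in\R$,
\[
 J_\pm(u):=\frac1{2\pi i}\int_{(1/2\pm1/8)}D(s)W(s)e^{(s-1/2)u}\,ds.
\]

\subsection*{Step 1.}
We bound the integral on the right-hand line. By \eqref{eq:right},
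\begin{equation}\label{eq:Jplus0}
 J_+(-\log q)\ll q^{3/8+\eps}.
\end{equation}
For large $u$ we use \eqref{eq:R}, which shows that $D(s)=s\int_0^\infty R(e^v)e^{-sv}\,dv$ for $\sigma>1/2$. Hence
\[
 J_+(u)=\int_0^\infty e^{-v/2}R(e^v)V(u-v)\,dv,\qquad
 V(y):=\frac1{2\pi i}\int_{(5/8)}sW(s)e^{(s-1/2)y}\,ds.
\]
Moving the line to $\sigma=3/8$ when $y>0$, we see that $V(y)\ll e^{-|y|/8}$ for all $y$. If $u\le U$, then $v\le U(1+|u-v|)$, so \eqref{eq:slow} gives $B(e^v)\le(1+|u-v|)B(e^U)$. Consequently
\begin{equation}\label{eq:Jplus}
 J_+(u)\ll(0.95)^k\sqrt q\,B(e^U)\qquad(u\le U).
\end{equation}

\subsection*{Step 2.}
We evaluate the integral on the left-hand line. Proposition~\ref{prop:left} and \eqref{eq:k} give, uniformly in $t$ as $z\to\infty$,
\[
 X(s)q^{-s}D(s)=w_0+o(\jt^2)\qquad(\sigma=3/8).
\]
It follows that
\begin{equation}\label{eq:Jminus}
 J_-(u)\ll q^{3/8}e^{-u/8}\le1\qquad(u\ge4\log q).
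\end{equation}
It also follows that
\begin{equation}\label{eq:Jminus0}
 \frac{J_-(-\log q)}{\sqrt q}=\frac{w_0}{2\pi i}\int_{(3/8)}e^{-\cos(s-1/2)}\,ds+o(1)
 =\frac{w_0}{2\pi}\int_\R e^{-\cosh t}\,dt+o(1).
\end{equation}
The last main term is a positive constant.

\subsection*{Step 3.}
We approximate $J_+-J_-$ by an exponential polynomial. By \eqref{eq:count} there is $T\in[6\log q,6\log q+1]$ such that both $T$ and $-T$ have distance at least $1/U$ from all ordinates of $\mathcal Z$. Let $P(u)$ be the sum of the residues of $D(s)W(s)e^{(s-1/2)u}$ at the poles in $\mathcal S$ with $|t|<T$. These poles lie on the critical line. So $P$ is an exponential polynomial, and by \eqref{eq:count} its order is $O(q\log^2q)$.

Move the lines of integration in $J_\pm$ to $\sigma=1/2\pm1/U$. No poles are crossed, and the shift is justified by \eqref{eq:near} and \eqref{eq:W}. Then apply the residue theorem to the rectangle $|\sigma-1/2|\le1/U$, $|t|\le T$. This expresses $J_+(u)-J_-(u)-P(u)$ as a sum of integrals over two horizontal segments and four vertical half-lines.

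On all six pieces we have $|t|\ge6\log q$, and the distance to $\mathcal Z$ is at least $1/U$. If $|u|\le U$, we also have $|e^{(s-1/2)u}|\le e$ there. Since $q^4\le e^{2|t|/3}$, the integrand is
\[
 \ll\jt\exp\big(Cq^4\log(q\jt)-\tfrac12\cosh t\big)\ll\exp(-\tfrac14\cosh t).
\]
Therefore
\begin{equation}\label{eq:P}
 J_+(u)-J_-(u)=P(u)+O(1)\qquad(|u|\le U).
\end{equation}

\subsection*{Step 4.}
By \eqref{eq:Jplus0}, \eqref{eq:Jminus0} and \eqref{eq:P},
\[
 |P(-\log q)|\gg\sqrt q.
\]
By \eqref{eq:Jplus}, \eqref{eq:Jminus} and \eqref{eq:P},
\[
 P(u)\ll(0.95)^k\sqrt q\,B(e^U)+1\qquad(4\log q\le u\le U).
\]
Apply Lemma~\ref{lem:extrapolation} to $v\mapsto P((5v-1)\log q)$. For large $z$, the points $(5j-1)\log q$ with $1\le j\le\exp(Cq^3\log^6q)$ all lie in $[4\log q,U]$. We conclude that
\[
 1\ll(0.95)^kB(e^U)+q^{-1/2}.
\]
But $\log_3(e^U)=4\log q$, so \eqref{eq:k} gives $B(e^U)=e^{(0.04+o(1))k}$. Since $0.95e^{0.04}<1$, the right-hand side tends to zero as $z\to\infty$. This is a contradiction.
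\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that GRH is true. For $A\in\N$, the set
\[
 \{\alpha\in\R:\ |S_f(x,\alpha)|>A\sqrt x\,B(x)\text{ for some }x\ge1\}
\]
is open. It is dense by Proposition~\ref{prop:local} and periodicity. By Baire's theorem, the intersection of these sets is a dense $G_\delta$. Every $\alpha$ in the intersection satisfies \eqref{eq:main}, because $|S_f(x,\alpha)|\le x$ forces $x\to\infty$ as $A\to\infty$.

Suppose that GRH is false. Then $L(\rho,\chi)=0$ for some primitive $\chi$ modulo $m$ and some $\rho$ with $\re\rho>1/2$. Since $L(2\rho,\chi^2)\ne0$, the function $F(s,\chi)$ has a pole at $\rho$. Fix $1/2<\theta<\re\rho$. By partial summation, $\sum_{n\le x}f(n)\chi(n)$ is not $O(x^\theta)$. This sum is a fixed linear combination of the sums $S_f(x,a/m)$ with $1\le a\le m$. Hence one of them is not $O(x^\theta)$, and \eqref{eq:main} holds for the corresponding $\alpha=a/m$.
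\end{proof}

\section{Proof of Theorem \ref{thm:biased}}\label{sec:biased}

We use two classical facts. The first is Landau's theorem \cite[Theorem~1.7]{MV}: a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. The second is Ingham's Tauberian theorem, in the form given by Newman \cite{Newman}: if $|a_n|\le1$ and $\sum a_nn^{-s}$ continues holomorphically to a neighbourhood of $\sigma\ge1$, then the series converges on $\sigma=1$.

The following lemma compares a function with $\lambda$. The use of the positivity of $1*g$ for this purpose is standard; compare \cite{Koukoulopoulos}. We need a version that is sharp at $\sigma=1/2$. In this section implied constants may depend on the functions and characters involved.

\begin{lemma}\label{lem:transfer}
Let $g:\N\to[-1,1]$ be completely multiplicative, and suppose that $\M_g(x)\ll\sqrt x\,\LL(x)^c$ for some $0<c\le1$. If $G(s):=\sum_ng(n)n^{-s}$ vanishes at $s=1$, then
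\[
 \M_\lambda(x)\ll\sqrt x\,\LL(x)^{2c}.
\]
\end{lemma}

\begin{proof}
The function $G$ is holomorphic for $\sigma>1/2$, and so is $\zeta G$, since $G(1)=0$. The coefficients of $\zeta G$ are multiplicative, with $(1*g)(p^j)=1+g(p)+\dots+g(p)^j\ge0$. By Landau's theorem, the Dirichlet series and the Euler product of $\zeta G$ converge absolutely for $\sigma>1/2$. In particular $\sum_p(1+g(p))/p<\infty$, and
\begin{equation}\label{eq:euler}
 \frac{\zeta(\sigma)G(\sigma)}{\zeta(2\sigma)}=\prod_p\Big(1+\frac{1+g(p)}{p^\sigma-g(p)}\Big)
 \qquad(1/2<\sigma\le3/4).
\end{equation}

Write $\lambda=g*h$. Then $h$ is multiplicative and $h(p^j)=(-1)^j(1+g(p))$ for $j\ge1$. Hence
\[
 \sum_n\frac{|h(n)|}{n^\sigma}=\prod_p\Big(1+\frac{1+g(p)}{p^\sigma-1}\Big).
\]
The factors in this product and in \eqref{eq:euler} are at least $1$, and the two factors at $p$ differ by $O((1+g(p))/p)$. Therefore
\[
 \sum_n\frac{|h(n)|}{n^\sigma}\ll\frac{\zeta(\sigma)G(\sigma)}{\zeta(2\sigma)}\ll(\sigma-\tfrac12)|G(\sigma)|
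 \qquad(1/2<\sigma\le3/4).
\]
Take $\sigma=1/2+1/\log x$ with $x\ge e^4$. Partial summation and \eqref{eq:slow} give
\[
 G(\sigma)\ll\int_0^\infty\LL(e^v)^ce^{-v/\log x}\,dv\ll\LL(x)^c\log x.
\]
Thus $\sum_{d\le x}|h(d)|/\sqrt d\ll\LL(x)^c$. Uniformly in $\alpha$, we conclude that
\[
 S_\lambda(x,\alpha)=\sum_{d\le x}h(d)S_g(x/d,d\alpha)
 \ll\sqrt x\,\LL(x)^c\sum_{d\le x}\frac{|h(d)|}{\sqrt d}\ll\sqrt x\,\LL(x)^{2c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Assume that $\M_f(x)\ll\sqrt x\,\LL(x)^{1/200}$. We show that \eqref{eq:primeseries} converges for every $\chi$ and $t$.

A character $\chi$ is a finite linear combination of additive characters, so $\M_{f\chi}(x)\ll\M_f(x)$. In particular $F(s,\chi):=\sum_nf(n)\chi(n)n^{-s}$ is holomorphic for $\sigma>1/2$. We claim that it has no zero on $\sigma=1$.

Suppose that $F(1+it,\chi)=0$. Then $\zeta(\sigma)F(\sigma+it,\chi)$ stays bounded as $\sigma\to1^+$. Taking logarithms of the Euler products, we get
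\[
 \sum_p\frac{1+f(p)\re(\chi(p)p^{-it})}p<\infty.
\]
For $|\omega|=1$ and $a\in[-1,1]$ we have
\[
 1-\re\omega^2=2\big(1-(\re\omega)^2\big)\le4(1-|\re\omega|)\le4(1+a\re\omega).
\]
Hence $\sum_p\big(1-\re(\chi^2(p)p^{-2it})\big)/p<\infty$, and so $|L(\sigma+2it,\chi^2)|\to\infty$ as $\sigma\to1^+$. This forces $t=0$ and $\chi^2$ principal. Thus $g=f\chi$ takes values in $[-1,1]$ and satisfies the hypotheses of Lemma~\ref{lem:transfer} with $c=1/200$. The lemma gives $\M_\lambda(x)\ll\sqrt x\,\LL(x)^{1/100}$, contrary to Theorem~\ref{thm:main}. This proves the claim.

For $\sigma>1$, the series $\sum_pf(p)\chi(p)p^{-s}$ differs from $\log F(s,\chi)$ by a function holomorphic in $\sigma>1/2$. By the claim, it continues holomorphically to a neighbourhood of $\sigma\ge1$. Ingham's theorem now shows that \eqref{eq:primeseries} converges for every $t$.
\end{proof}

\end{document}
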